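\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\X}{\mathbf X}
\newcommand{\Z}{\mathbf Z}
\newcommand{\z}{\mathbf z}
\newcommand{\cR}{\mathcal R}
\newcommand{\bone}{\mathbf 1}

\begin{document}

\title[The spine of the Fleming-Viot process]{The spine of the Fleming-Viot process:\\ general driving processes and the sharp rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
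We show that the spine of the $n$-particle Fleming-Viot process, observed on $[0,t]$, is within $C\sqrt{1+t}/n$ in total variation of the driving process conditioned to survive forever, and we find the exact asymptotics of this distance as $n,t\to\infty$. The result covers Brownian motion in every domain of finite volume and, more generally, Markov processes whose killed semigroup has a spectral gap in the supremum norm. An example shows that for an arbitrary driving process the spine can converge to a different limit.
\end{abstract}

\maketitle

\section{Introduction}

In a Fleming-Viot process, $n$ particles move as independent copies of a killed Markov process, and a particle that dies is reborn at the position of a uniformly chosen survivor \cite{BHM}. Exactly one line of descent never dies \cite{GK,BB}. It is called the spine. For large $n$ it is expected to resemble the driving process conditioned to survive forever.

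Bieniek and Burdzy \cite{BB} proved this for finite state spaces. Tough proved it for reflected diffusions with soft killing, in the first version of \cite{Tough}. Burdzy and Engl\"ander \cite{BE} proved it for Brownian motion in a bounded Lipschitz domain with Lipschitz constant less than 1, with all particles starting in a compact subset. They conjectured, as did \cite{BB}, that the result holds for general driving processes, possibly under mild assumptions. These three theorems give no rate of convergence.

We prove the conjecture under a spectral gap assumption, in total variation and at the optimal rate. The assumption holds for Brownian motion in every connected open set of finite volume, with no condition on the boundary. In that case the distance on $[0,t]$ between the spine and the conditioned process is asymptotic, as $n,t\to\infty$, to
\[
2\Phi\big(\lambda\sigma\sqrt t/n\big)-1.
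\]
Here $\Phi$ is the standard normal distribution function, $\lambda$ is the principal eigenvalue, and $\sigma>0$ is explicit. Thus the two processes cannot be told apart before times of order $n^2$, and they can be told apart afterwards. We also show that the conjecture is false if no assumption is made.

We do not assume that the particle system is defined for all times. This matters, because Lin and Lu \cite{LL} have constructed, for each $n\ge3$, a bounded domain in which the Brownian system explodes with positive probability.

Several earlier results are close to ours. The two-particle Brownian spine is known to differ from conditioned Brownian motion \cite{BT,BEM}. For the empirical measure of the positions, Villemonais \cite{V} gave a general error bound of order $n^{-1/2}$, and a weak error of order $1/n$, uniform in time, was obtained for smooth domains in \cite{CCJS}. We borrow three ideas. The weight $(1-1/n)^{\#\text{deaths}}$ comes from \cite{V}; see also \cite{CDGR}. Sampling a particle in proportion to the principal eigenfunction comes from \cite{Tough}, where the Wright-Fisher limit on the time scale $n$ was found, also for Brownian motion in smooth domains. The change of measure to a system with a frozen ancestral path comes from the theory of particle Gibbs samplers \cite{DKP,AD}. The main new ingredient is Proposition \ref{prop:key}, which evaluates this change of measure for every frozen path, over times of order $n^2$.

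Section \ref{sec:outline} describes the argument informally, and Section \ref{sec:notation} sets up the notation. The main result, Theorem \ref{thm:main}, is stated and proved in Section \ref{sec:main}, using estimates postponed to Section \ref{sec:est}. The counterexample is in Section \ref{sec:counter}.

\section{Heuristic outline of the argument}\label{sec:outline}

Let $\vphi$ be the principal eigenfunction, normalized to have mean 1 under the quasi-stationary distribution. Choose a particle at time $T$ with probability proportional to the value of $\vphi$ at its position, and follow its ancestry. The argument has two parts.

(A) (law of the sampled line). The density of this line with respect to the conditioned process is an expectation over a system in which the line is frozen. In that system, dead particles are reborn on the frozen path $b$ at a rate close to $2\lambda$. Each such birth adds $\vphi(b_t)$ to the total $\vphi$-mass, which is about $n$, and so lowers the sampling probability by a factor of about $1-\vphi(b_t)/n$. The line should therefore behave like the conditioned process with an extra killing rate $2\lambda\vphi/n$. By the central limit theorem, the resulting likelihood ratio has fluctuations of order $\sqrt T/n$.

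(B) (the sampled line is close to the spine). The same calculation with two frozen paths shows that two lines coalesce at a rate of order $1/n$. The errors made in successive periods of length $n$ are then geometrically summable. It follows that a particle at $x_i$ lies on the spine with probability $\vphi(x_i)/\sum_j\vphi(x_j)+O(n^{-2})$.

To make (A) rigorous we need the mean of a negative power of $\sum_j\vphi(X^j_t)$. We approximate this power by an integral over $\theta$ of the products $\prod_j(1-\theta\vphi(X^j_t))$. After $\theta$ is rescaled in time, these products are exact martingales between deaths. This is why we need no stochastic calculus, transition densities or boundary regularity.

\section{Notation, definitions and known results}\label{sec:notation}

\subsection{The driving process}

Let $B$ be a time-homogeneous strong Markov process with right continuous paths in a Borel subset $\Lambda$ of a Polish space. At its lifetime $\tau$ it is sent to a cemetery point $\partial$. Functions vanish at $\partial$ unless stated otherwise. We write $\|\cdot\|$ for the supremum norm, $\mu(f)=\int f\,d\mu$, and $P_tf(x)=\E_x[f(B_t);\tau>t]$. Our assumptions are the following.

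\smallskip
(H1) For every $x\in\Lambda$, the $\P_x$-law of $\tau$ has no atoms.

(H2) There are $\lambda,\gamma,C_0>0$, a bounded measurable $\vphi\ge0$, and a probability measure $\alpha$ on $\Lambda$ with $\alpha(\vphi)=1$, such that $Q_t:=e^{\lambda t}P_t$ satisfies
\[
\|Q_tf-\alpha(f)\vphi\|\le C_0e^{-\gamma t}\|f\|\qquad\text{for all $t\ge0$ and bounded measurable $f$.}
\]

Letting $s\to\infty$ in $Q_tQ_s=Q_sQ_t$ gives $Q_t\vphi=\vphi$ and $\alpha Q_t=\alpha$. In particular, $\tau$ is exponential with rate $\lambda$ under $\P_\alpha$. If $\mu(\vphi)>0$, then $\P_\mu(\,\cdot\mid\tau>T)$ converges on each interval $[0,t]$, as $T\to\infty$, to the law $\wh\P^\mu$ given by
\[
d\wh\P^\mu=\mu(\vphi)^{-1}e^{\lambda t}\vphi(B_t)\bone_{\{\tau>t\}}\,d\P_\mu\qquad\text{on }\sigma(B_s,s\le t).
\]
This is the process conditioned to survive forever. Put
\begin{gather*}
\kappa=\alpha(\vphi^2),\qquad V=\vphi-\kappa,\qquad g=V\vphi,\qquad I_t=\int_0^tV(B_s)\,ds,\\
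w=\int_0^\infty Q_sg\,ds,\qquad \sigma^2=2\alpha(Vw).
\end{gather*}
Since $\alpha(g)=0$, we have $\|Q_sg\|\le Ce^{-\gamma s}$, so $w$ is bounded. By Lemma \ref{lem:one}, $\sigma^2$ is the asymptotic variance of $I_t/\sqrt t$ under $\wh\P^\mu$.

\subsection{Ancestral paths and the spine}

The Fleming-Viot process $\X=(X^1,\dots,X^n)$ starts from deterministic points $x_1,\dots,x_n\in\Lambda$ with empirical measure $\mu_n$. By (H1), two deaths never coincide and no death occurs at a given time, a.s. The process is defined up to the limit $\tau_\infty$ of the death times. Let $N_t$ be the number of deaths in $[0,t]$, with $N_t=\infty$ for $t\ge\tau_\infty$, and let $S_t=\sum_j\vphi(X^j_t)$.

A reborn particle inherits the ancestry of the particle on which it lands. We write $\{H^j_t(s),s\le t\}$ for the ancestral path of particle $j$ at time $t$, and $D_i(t)$ for the set of particles at time $t$ that descend from the initial particle $i$.

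Suppose that at some time in $[t,\tau_\infty)$ all particles descend from a single particle alive at time $t$. The position of that particle at time $t$ is the position $J^n_t$ of the spine. Otherwise we put $J^n_t=\dagger$, an extra point. Our upper bounds count $\dagger$ as an error, so they do not depend on this convention. Let
\[
d_n(t)=\sup_A\big|\P(\{J^n_s,s\le t\}\in A)-\wh\P^{\mu_n}(\{B_s,s\le t\}\in A)\big|.
\]
This is a nondecreasing function of $t$.

\subsection{Frozen paths}

Let $k\in\{0,1,2\}$ and let $b=(b^1,\dots,b^k)$ be right continuous paths in $\Lambda$. In the \emph{frozen system}, with law $\P^b$, $k$ particles follow these paths and never die. The other $n-k$ particles, denoted $\Z=(Z^i)$, are called \emph{free} and move as independent copies of $B$. A dead particle is reborn on each frozen particle with probability $2/(n+k-1)$, and on each of the $n-k-1$ free survivors with probability $1/(n+k-1)$. For $k=0$ this is the Fleming-Viot process. We keep the notation $\X,N_t,S_t$ for the whole system of $n$ particles, and we put
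\[
\rho_k=\frac{n+k-1}{n-1}.
\]

The next formula uses only (H1). For $k=1$ and bounded killing rates, formulas of this type are in \cite{DKP,AD}.

\begin{lemma}\label{lem:frozen}
Let $k\in\{1,2\}$ and let $i_1,\dots,i_k$ be distinct. Let $f\ge0$ be a measurable functional of $k$ paths and of the unlabelled history of the system on $[0,T]$, vanishing when $N_T=\infty$. Then
\[
\E\sum_{j_1\in D_{i_1}(T),\dots,j_k\in D_{i_k}(T)}f(H_T^{j_1},\dots,H_T^{j_k},\X)
=\E\Big[\E^{b}\big[\rho_k^{N_T}f(b,\X)\big]\Big|_{b=(B^1,\dots,B^k)};\ \min_l\tau^l>T\Big].
\]
Here the $B^l$ are independent copies of $B$ starting from $x_{i_l}$, with lifetimes $\tau^l$, and the free particles start from the remaining points $x_i$.
\end{lemma}

\begin{proof}
We may assume that $f$ vanishes unless $N_T=m$, for a fixed $m$. Mark the particles $i_1,\dots,i_k$. Whenever a particle is reborn on a marked one, let the mark either stay or pass to the newcomer. The terms on the left correspond to those sequences of choices for which no marked particle dies. At each choice the two particles have the same position, so exchanging their labels from then on preserves the law of the system. We may therefore keep the marks on $i_1,\dots,i_k$ and insert a factor 2 for each rebirth on them. As long as they live, these particles are independent copies of $B$, unaffected by the others. Given their paths, a rebirth on a marked particle has weight $2/(n-1)$ and a rebirth on any other survivor has weight $1/(n-1)$. These weights are $\rho_k$ times the probabilities in the frozen system.
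\end{proof}

\subsection{Conventions for the proofs}\label{sec:conv}

Theorem \ref{thm:main} involves a constant $a>0$, which we may decrease so that $a\le1/2$. Its statement is invariant under a linear change of time, because $\lambda\sigma\sqrt t$ is. We may therefore assume that
\begin{equation}\label{eq:unit}
C_0e^{-\gamma}\le a/4 .
\end{equation}
Call a configuration of $n$ points \emph{good} if the sum of $\vphi$ over it is at least $an$. Put $a_1=ae^{-\lambda}/2$ and $a_2=\log(\|\vphi\|/a_1)$. For an integer $j\ge0$, call the interval $[j,j+1]$ \emph{regular} if

\smallskip
(R1) it contains at most $a_2n$ deaths;

(R2) at each of them, the sum of $\vphi$ over the $n-1$ survivors is at least $a_1n$;

(R3) the configuration at time $j+1$ is good.

\smallskip
For an integer $T\ge0$, let $R_T$ be the event that all such intervals in $[0,T]$ are regular. On $R_T$ we have $N_T<\infty$.

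The constants $c,C>0$, and those in $O(\cdot)$, depend only on $a$, on the driving process, and on a parameter $K$ when one is present. In particular they are uniform over good initial configurations and over frozen paths. In the proofs $n$ is assumed large.

\section{Convergence of spines in total variation}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume (H1) and (H2), fix $a>0$, and suppose that $\mu_n(\vphi)\ge a$ for all $n$. There is a constant $C$, depending only on $a$ and the driving process, such that the following hold.

\smallskip
(i) For all $n\ge2$ and $t\ge0$,
\[
d_n(t)\le C\,\frac{\sqrt{1+t}}{n}.
\]

(ii) If $\sigma>0$, then for every sequence $t_n\to\infty$,
\[
\lim_{n\to\infty}\frac{d_n(t_n)}{2\Phi(\lambda\sigma\sqrt{t_n}/n)-1}=1 .
\]

(iii) The probability $q_i$ that the spine starts from particle $i$ satisfies
\[
\Big|q_i-\frac{\vphi(x_i)}{\sum_j\vphi(x_j)}\Big|\le\frac C{n^2}.
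\]
\end{theorem}

\begin{corollary}\label{cor:BM}
Let $B$ be Brownian motion killed on leaving a connected open set $\Lambda\subset\R^d$ of finite volume. Then (H1) and (H2) hold and $\sigma>0$. If $\mu_n$ converges weakly to a probability measure $\mu$ on $\Lambda$, then (i)--(iii) hold, and the spines converge in distribution to $\wh\P^\mu$ on every bounded time interval.
\end{corollary}

\begin{remark}
(a) Corollary \ref{cor:BM} contains Theorem 4.1 of \cite{BE}. It removes both the condition on the boundary and the compact support of the initial measures.

(b) If $\sigma>0$, then (ii) implies that $d_n(t)\ge c\min(1,\sqrt t/n)$ whenever $n$ and $t$ exceed some constants. So (i) is optimal in both variables.

(c) Assumption (H2) holds for irreducible chains on a finite set, by the Perron-Frobenius theorem. By \cite[Thm.~2.1 and Prop.~2.3]{CV}, it holds whenever $\P_x(B_t\in\cdot\mid\tau>t)$ converges in total variation exponentially fast and uniformly in $x$. It is weaker than that property, which we do not need in irregular domains.

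(d) We do not claim that (H2) is necessary. It excludes unbounded eigenfunctions, and processes without a spectral gap such as Brownian motion with negative drift on a half-line. We do not settle those cases.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the conventions of Section \ref{sec:conv}. Since $d_n$ is monotone, it is enough to consider integer times. Put $\eps=-2\lambda/n$ and write $\wh\E$ for the expectation under $\wh\P^{\mu_n}$. By Lemma \ref{lem:stable},
\begin{equation}\label{eq:R}
\P(R_T^c)\le CTe^{-cn}.
\end{equation}

\emph{Step 1: the sampled line.} Define a measure on paths by
\[
\nu_T(f)=\E\Big[\sum_j\frac{\vphi(X^j_T)}{S_T}f(H^j_T);R_T\Big].
\]
Its mass is $\P(R_T)$. Let $y_i^T$ be the mass coming from $j\in D_i(T)$, and let $y_i=y_i^0=\vphi(x_i)/S_0$. For one frozen path $b$ and free particles starting from $\z$, with $(b_0,\z)$ good, put
\[
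G_T(b,\z)=e^{-\lambda T-\eps I_T(b)}\,\E^b\big[\rho_1^{N_T}S_0/S_T;R_T\big].
\]
Proposition \ref{prop:key} with $k=1$ says that
\begin{equation}\label{eq:G}
|\log G_T|\le C(1/n+T/n^2).
\end{equation}
Below, $\z$ is the initial configuration with one point at $B_0$ removed. By Lemma \ref{lem:frozen},
\begin{equation}\label{eq:dens}
y_i^T=\frac{e^{\lambda T}}{S_0}\,\E_{x_i}\big[\vphi(B_T)e^{\eps I_T}G_T;\tau>T\big],
\qquad
\frac{d\nu_T}{d\wh\P^{\mu_n}}=L_T:=e^{\eps I_T}G_T .
\end{equation}
With \eqref{eq:G} and Lemma \ref{lem:one}, this gives
\begin{equation}\label{eq:short}
|y_i^T-y_i|\le Cn^{-2}\qquad\text{for }T\le n.
\end{equation}

\emph{Step 2: proof of (iii).} For $k=2$, the exponent in Proposition \ref{prop:key} equals
\[
2\lambda T-2\lambda\kappa T/n+2\eps\big(I_T(b^1)+I_T(b^2)\big)+O(1/n+T/n^2).
\]
Since $S_T/S_0\le\|\vphi\|/a$, Lemmas \ref{lem:frozen} and \ref{lem:one} give $\E[|D_i(T)||D_{i'}(T)|;R_T]\le Ce^{-2\lambda\kappa T/n}$ for $i\ne i'$ and $T\le Kn^2$. Hence, for such $T$,
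\begin{equation}\label{eq:coal}
\E\big[|D_i(T)|(n-|D_i(T)|);R_T\big]\le Cne^{-2\lambda\kappa T/n}.
\end{equation}

Fix $r\le n$ and regard $e_j=y_j^r-y_j$ as a function of a good initial configuration. By \eqref{eq:short} and \eqref{eq:R}, $|e_j|\le Cn^{-2}$ and $|\sum_je_j|\le Cne^{-cn}$. Applying the first bound to the smaller of a set $D\subset\{1,\dots,n\}$ and its complement, we get
\[
\Big|\sum_{j\in D}e_j\Big|\le Cn^{-3}|D|(n-|D|)+Cne^{-cn}.
\]
The Markov property at time $mn\le Kn^2$ and \eqref{eq:coal} now yield
\[
|y_i^{mn+r}-y_i^{mn}|=\Big|\E\Big[\sum_{j\in D_i(mn)}e_j(\X_{mn});R_{mn}\Big]\Big|\le Cn^{-2}e^{-2\lambda\kappa m}+Cne^{-cn}.
\]
Summing over $m$,
\begin{equation}\label{eq:long}
|y_i^T-y_i|\le Cn^{-2}\qquad\text{for }T\le Kn^2 .
\end{equation}
Take $T=n^2$. By \eqref{eq:R} and \eqref{eq:coal}, outside an event of probability $Cn^2e^{-cn}$, the event $R_T$ holds and all particles at time $T$ have the same initial ancestor. Thus $|q_i-y_i^T|\le Cn^2e^{-cn}$, and (iii) follows from \eqref{eq:long}.

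\emph{Step 3: proof of (i), and of (ii) when $t_n=o(n^2)$.} Let $1\le t\le Kn^2$. On $R_t$ the configuration $\X_t$ is good. Given the past, particle $j$ lies on the spine at time $t$ with probability $q_j(\X_t)$, and in that case the spine on $[0,t]$ is $H^j_t$. By (iii) and \eqref{eq:R}, the law of the spine on $[0,t]$ is within $C/n$ of $\nu_t$ in total variation. Therefore
\begin{equation}\label{eq:dL}
d_n(t)=\tfrac12\wh\E|L_t-1|+O(1/n).
\end{equation}
Use \eqref{eq:G}, the inequality $|e^x-1-x|\le x^2e^{|x|}$, and the exponential moments of $I_t/\sqrt t$ from Lemma \ref{lem:one}. For $t\le n^2$ we obtain
\[
d_n(t)=\frac\lambda n\,\wh\E|I_t|+O\Big(\frac1n+\frac t{n^2}\Big).
\]
Since $\wh\E|I_t|\le C\sqrt t$, this proves (i) for $t\le n^2$. For $t>n^2$, (i) is trivial. If $t_n\to\infty$ and $t_n=o(n^2)$, the error term is $o(\sqrt{t_n}/n)$, and $\wh\E|I_{t_n}|\sim\sigma\sqrt{2t_n/\pi}$. This gives (ii) in this case, because $2\Phi(x)-1\sim x\sqrt{2/\pi}$ as $x\to0$.

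\emph{Step 4: proof of (ii) when $t_n/n^2\to\xi\in(0,\infty)$.} Now \eqref{eq:G} only shows that $\log G_{t_n}$ is bounded. We will show that it is nearly constant, by multiplying Hellinger affinities over blocks.

Fix a large integer $m$, and put $\delta=\xi/m$ and $v=2\lambda^2\sigma^2$. Let $\ell=\ell_n$ be integers with $\ell/n^2\to\delta$, and let $T=m\ell$. In this step $C$ may depend on $\xi$ but not on $m$. The terms $o(1)$ refer to $n\to\infty$ with $m$ fixed, uniformly over good configurations $(x,\z)$. Define
\[
A_t(x,\z)=e^{\lambda t}\,\E_x\big[\vphi(B_t)e^{\eps I_t}G_t(B,\z)^{1/2};\tau>t\big].
\]
If $G_\ell^{1/2}$ is replaced by 1 in $A_\ell$, the result is $e^{v\delta}\vphi(x)+o(1)$, by Lemma \ref{lem:one}. If it is replaced by $G_\ell$, the result is $\vphi(x)+o(1)$, by \eqref{eq:dens} and \eqref{eq:long}. By \eqref{eq:G},
\[
G_\ell^{1/2}=\tfrac12(1+G_\ell)-\tfrac12(G_\ell^{1/2}-1)^2\ge\tfrac12(1+G_\ell)-C\delta^2
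\]
for large $n$. Since $(1+e^{v\delta})/2\ge e^{v\delta/2}$, it follows that
\begin{equation}\label{eq:A}
A_\ell(x,\z)\ge e^{v\delta/2-C\delta^2}\vphi(x)-o(1).
\end{equation}

Let $\E^*$ be the expectation for the probability measure proportional to $\rho_1^{N_\ell}S_\ell^{-1}\bone_{R_\ell}\,d\P^b$. Under it, $(b_\ell,\Z_\ell)$ is good, and the law of $\Z_\ell$ depends on $b$ only through its restriction to $[0,\ell]$. The Markov property of the frozen system gives
\[
G_{\ell+t}(b,\z)=G_\ell(b,\z)\,\E^*G_t(b_{\ell+\cdot},\Z_\ell).
\]
By Jensen's inequality and the Markov property of $B$,
\[
A_{\ell+t}(x,\z)\ge e^{\lambda\ell}\,\E_x\big[e^{\eps I_\ell}G_\ell^{1/2}\,\E^*A_t(B_\ell,\Z_\ell);\tau>\ell\big].
\]
The quantity $e^{\lambda\ell}\E_x[e^{\eps I_\ell}G_\ell^{1/2};\tau>\ell]$ is bounded, by \eqref{eq:G} and Lemma \ref{lem:one}. So induction, starting from \eqref{eq:A}, gives $A_T(x,\z)\ge e^{v\xi/2-C/m}\vphi(x)-o(1)$. Sum over the $n$ choices of $x$ in the initial configuration and divide by $S_0$:
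\[
\wh\E\big[(L_Te^{\eps I_T})^{1/2}\big]\ge e^{v\xi/2-C/m}-o(1).
\]
Put $L'_T=e^{\eps I_T-v\xi}$. We have $\wh\E L_T\le1$ and $\wh\E L'_T\to1$, so $\wh\E(\sqrt{L_T}-\sqrt{L'_T})^2\le C/m+o(1)$. By the Cauchy-Schwarz inequality,
\[
\wh\E|L_T-L'_T|\le Cm^{-1/2}+o(1).
\]
By Lemma \ref{lem:one}, $L'_T$ is uniformly integrable and converges in law to $e^{sY-s^2/2}$, where $Y$ is standard normal and $s=2\lambda\sigma\sqrt\xi$. Since $\frac12\E|e^{sY-s^2/2}-1|=2\Phi(s/2)-1$, \eqref{eq:dL} gives
\[
\limsup_{n\to\infty}\big|d_n(m\ell)-\big(2\Phi(\lambda\sigma\sqrt\xi)-1\big)\big|\le Cm^{-1/2}.
\]
Apply this with $\ell=\lfloor t_n/m\rfloor$ and $\ell=\lceil t_n/m\rceil$, use the monotonicity of $d_n$, and let $m\to\infty$. This proves (ii) in the present case.

If $t_n/n^2\to\infty$, then Step 4 and monotonicity show that $d_n(t_n)\to1$. The general case follows by passing to subsequences along which $t_n/n^2$ converges in $[0,\infty]$.
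\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BM}]
The Dirichlet heat kernel $p_t(x,y)$ is symmetric, continuous, positive and at most $(2\pi t)^{-d/2}$. As $\Lambda$ has finite volume, $P_t$ is a compact operator on $L^2(\Lambda)$, and it maps $L^2(\Lambda)$ boundedly into the bounded continuous functions. Let $0<\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta/2$, with orthonormal eigenfunctions $\phi_j$ and $\phi_1>0$. Applying $P_1$ to the spectral expansion at time $t-1$, we get for $t\ge1$
\[
\|e^{\lambda_1t}P_tf-\langle f,\phi_1\rangle\phi_1\|\le Ce^{-(\lambda_2-\lambda_1)t}\|f\|_{L^2}\le C|\Lambda|^{1/2}e^{-(\lambda_2-\lambda_1)t}\|f\|.
\]
Thus (H2) holds with $\lambda=\lambda_1$, $\vphi=c_*\phi_1$ and $\alpha(dx)=\phi_1(x)dx/c_*$, where $c_*=\int\phi_1$. We have $0<\tau<\infty$ a.s., and $\P_x(\tau>t)=\langle p_s(x,\cdot),P_{t-s}1\rangle$ is continuous in $t>s$ for every $s>0$. This gives (H1). The spectral expansion of $w$ shows that
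\[
\sigma^2=2c_*^2\sum_{j\ge2}\frac{\langle\phi_1^2,\phi_j\rangle^2}{\lambda_j-\lambda_1}.
\]
If this were zero, $\phi_1^2$ would be a multiple of $\phi_1$. Then $\phi_1$ would be constant, contradicting $\Delta\phi_1=-2\lambda_1\phi_1$.

If $\mu_n\to\mu$, then $\mu_n(\vphi)\to\mu(\vphi)>0$, so the theorem applies. It remains to check that $\wh\P^{\mu_n}\to\wh\P^\mu$ weakly. For a bounded Lipschitz functional $f$ on $C[0,t]$, the function $x\mapsto\E_x[f(B)\vphi(B_t);\tau>t]$ is bounded. It is also continuous. Indeed, as $x'\to x$, mirror-coupled Brownian motions from $x$ and $x'$ merge before time $t$, and before leaving a given small ball around $x$, with probability tending to 1. The claim follows.
\end{proof}

\section{Estimates}\label{sec:est}

We will stop products of martingales at the first death, as follows. Divide finitely many independent copies of $B$ into groups, and let $\zeta_l$ be the first death time in group $l$. Let $M^l$ be a bounded martingale on $[0,1]$, determined by group $l$ and constant after $\zeta_l$. With $\zeta=1\wedge\min_l\zeta_l$,
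\begin{equation}\label{eq:OS}
\E\prod_lM^l_\zeta=\prod_lM^l_0 .
\end{equation}
No regularity of the paths of $M^l$ is needed. On the event $\{\zeta=\zeta_l<1\}$, condition on group $l$. For $m\ne l$, use $\E[M^m_s;\zeta_m>s]=\E[M^m_1;\zeta_m>s]$ with $s=\zeta_l$. This replaces each $M^m_\zeta$ by $M^m_1$, and \eqref{eq:OS} follows by independence.

\subsection{One particle in a weak potential}

Let $Q^\eps_tf(x)=e^{\lambda t}\E_x[e^{\eps I_t}f(B_t);\tau>t]$. The following is a standard perturbation estimate.

\begin{lemma}\label{lem:one}
There is $\eps_0>0$ such that, for $|\eps|\le\eps_0$ and $\eps^2t\le K$,
\[
\|Q^\eps_t1\|\le C,\qquad \|Q_t^\eps\vphi-e^{\sigma^2\eps^2t/2}\vphi\|\le C|\eps|.
\]
Consequently, under $\wh\P^\mu$ and uniformly over $\mu$ with $\mu(\vphi)\ge a$, the variables $I_t/\sqrt t$, $t\ge1$, have bounded exponential moments of every order, and they converge in law to $N(0,\sigma^2)$ as $t\to\infty$.
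\end{lemma}

\begin{proof}
The identity $e^{\eps I_t}=1+\eps\int_0^te^{\eps I_s}V(B_s)\,ds$ and the Markov property give
\begin{equation}\label{eq:duh}
Q^\eps_tf=Q_tf+\eps\int_0^tQ^\eps_s(VQ_{t-s}f)\,ds .
\end{equation}
In particular, $Q_t^\eps\vphi=\vphi+\eps\int_0^tQ^\eps_sg\,ds$. Put $m(t)=\sup_{s\le t}\|Q^\eps_s1\|<\infty$. By \eqref{eq:duh} and (H2),
\begin{equation}\label{eq:p1}
\|Q_t^\eps f-\alpha(f)Q_t^\eps\vphi\|\le C\big(e^{-\gamma t}+|\eps|m(t)\big)\|f\|.
\end{equation}
Integrate \eqref{eq:duh} in time with $f=g$, and use $\int_0^uQ_sg\,ds=w+O(e^{-\gamma u})$. This yields
\begin{equation}\label{eq:p2}
Q^\eps_t\vphi=\vphi+\eps^2\int_0^tQ_s^\eps(Vw)\,ds+O\big(|\eps|+\eps^2m(t)\big).
\end{equation}
By \eqref{eq:p2} and \eqref{eq:p1} with $f=1$,
\[
m(t)\le C+C|\eps|m(t)+C\eps^2\int_0^tm(s)\,ds .
\]
For small $\eps_0$, Gronwall's inequality gives the first bound. Now insert \eqref{eq:p1} with $f=Vw$ into \eqref{eq:p2}:
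\[
Q^\eps_t\vphi=\vphi+\tfrac12\sigma^2\eps^2\int_0^tQ_s^\eps\vphi\,ds+O(|\eps|).
\]
Gronwall's inequality gives the second bound. Finally, $\wh\E^\mu e^{\eps I_t}=\mu(Q^\eps_t\vphi)/\mu(\vphi)$. Taking $\eps=s/\sqrt t$ shows that the Laplace transforms of $I_t/\sqrt t$ converge to $e^{\sigma^2s^2/2}$. For bounded $t$, the variables $I_t$ are bounded.
\end{proof}

\subsection{Stability of the particle system}

\begin{lemma}\label{lem:stable}
For $k\in\{0,1,2\}$, a good initial configuration and every integer $T\ge1$, we have $\P^b(R_T^c)\le CTe^{-cn}$.
\end{lemma}

\begin{proof}
By (R3) and the Markov property, it suffices to take $T=1$. We observe the system at time 0, just before and just after each rebirth in $[0,1]$, and at time 1 if $N_1<\infty$. Just before a rebirth, the dead particle is at $\partial$. Let $W$ be $1-1/n$ raised to the number of rebirths performed so far. For $0\le f\le1$ and $|\theta|\le1/2$, put $f_t=P_{1-t}f$ and
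\[
Y=W\sum_if_t(Z^i_t),\qquad \Pi=\prod_i\big(1+\theta Wf_t(Z^i_t)\big).
\]
By \eqref{eq:OS}, the conditional mean of $\Pi$ is preserved between deaths. At a rebirth, write $v_i=\theta Wf_t(Z^i_t)$ for the free survivors. In conditional mean, $\Pi$ is multiplied by
\[
\prod_i\Big(1-\frac{v_i}{n(1+v_i)}\Big)\cdot\Big(1+\frac1n\sum_iv_i+O\Big(\frac Wn\Big)\Big)
\le\exp\Big(\frac1n\sum_i\frac{v_i^2}{1+v_i}+\frac{CW}n\Big).
\]
The exponent is at most $(2\theta^2+C/n)W$, and the successive values of $W$ sum to at most $n$. The maximal inequality for positive supermartingales therefore gives
\[
\P^b\big(\sup\log(\Pi/\Pi_0)\ge2\theta^2n+C+x\big)\le e^{-x}.
\]
Since $\theta Y-\theta^2n\le\log\Pi\le\theta Y$, the choices $\theta=\pm\eta/6$ show that
\begin{equation}\label{eq:conc}
\P^b\big(\sup|Y-Y_0|\ge\eta n\big)\le Ce^{-\eta^2n/12},\qquad 0<\eta\le1.
\end{equation}

Let $s_0=n^{-1}\sum_i\vphi(Z^i_0)$, so that $s_0\ge3a/4$ for large $n$. Apply \eqref{eq:conc} to $f=\vphi/\|\vphi\|$ and to $f=1$, with a small fixed $\eta$. Outside an event of probability $Ce^{-cn}$, we have at every observation
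\begin{equation}\label{eq:low}
\frac Wn\sum_i\vphi(Z^i_t)\ge0.9\,e^{-\lambda t}s_0\ge a_1 .
\end{equation}
This gives (R2). It also gives $W\ge a_1/\|\vphi\|$, and hence (R1). At time 1, outside the same event, (H2) and \eqref{eq:unit} give
\[
\frac{W(n-k)}n\le e^{-\lambda}(s_0+a/4)+\eta\le1.5\,e^{-\lambda}s_0 .
\]
Dividing \eqref{eq:low} by this, we obtain $S_1\ge0.6(n-k)\ge an$, which is (R3).
\end{proof}

\subsection{The weight of a frozen path}

\begin{proposition}\label{prop:key}
Let $k\in\{1,2\}$, let $T\ge1$ be an integer, and suppose that the initial configuration is good. Put $\beta_t=(k+1)\kappa-2\sum_{l=1}^k\vphi(b^l_t)$ for $t\le T$. Then, uniformly in $b$ and $T$,
\[
\E^b\big[\rho_k^{N_T}(S_0/S_T)^k;R_T\big]=\exp\Big(k\lambda T+\frac{k\lambda}n\int_0^T\beta_t\,dt+O\Big(\frac1n+\frac T{n^2}\Big)\Big).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: two correctors.} Put $\beta_t=0$ for $t>T$. For integers $0\le j\le T$, for $t\in[j,j+1]$ and $x,y\in\Lambda$, define
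\begin{align*}
u_j(t,x)&=\E_x[e^{\lambda\tau}\beta_{t+\tau}]-\lambda\vphi(x)\int_j^T\beta_s\,ds, & u_j(t,\partial)&=\beta_t,\\
U(x,y)&=\int_0^\infty e^{2\lambda s}P_sg(x)\,\P_y(\tau\in ds), & U(x,\partial)&=g(x),\quad U(\partial,y)=0 .
\end{align*}
The function $U$ is bounded, since $\|e^{2\lambda s}P_sg\|\le Ce^{(\lambda-\gamma)s}$ and $\P_y(\tau>s)\le Ce^{-\lambda s}$. To bound $u_j$, let $f_r(y)=\E_y[e^{\lambda\tau}\beta_{t+r+\tau};\tau\le1]$. Then $\|f_r\|\le C$ and $\alpha(f_r)=\lambda\int_{t+r}^{t+r+1}\beta_s\,ds$. By (H2),
\[
\E_x[e^{\lambda\tau}\beta_{t+\tau}]=\sum_{r=0}^\infty Q_rf_r(x)=\lambda\vphi(x)\int_t^T\beta_s\,ds+O(1).
\]
Hence $|u_j|\le C$, uniformly in $j,b,T$.

Let $B,B'$ be independent copies of the driving process, started at any time in $[j,j+1]$. By the Markov property, the following are martingales on the rest of this interval, when stopped at the first death of the copies involved:
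\begin{equation}\label{eq:marts}
e^{\lambda t}\vphi(B_t),\qquad e^{\lambda t}u_j(t,B_t),\qquad e^{2\lambda t}U(B_t,B'_t).
\end{equation}
For the last one, split the integral defining $U$ at $s=t$. This gives
\[
U(x,y)=\E_{x,y}[e^{2\lambda\tau'}g(B_{\tau'});\tau'\le t,\tau'<\tau]+e^{2\lambda t}\E_{x,y}[U(B_t,B'_t);\tau\wedge\tau'>t],
\]
which is the required mean value identity.

\emph{Step 2: the test function.} Let $\z=(z_i)$ be a family of at most $n$ points, of which at most one equals $\partial$. Write $\vphi_i=\vphi(z_i)$ and $p(\theta)=\prod_i(1-\theta\vphi_i)$. Let $p_i$ and $p_{im}$ denote this product with the indicated factors omitted. A prime will denote $d/d\theta$, so that $-p'=\sum_i\vphi_ip_i$. With $\theta_0=e^{-\lambda}/(2\|\vphi\|)$ and $t\in[j,j+1]$, put
\begin{gather*}
h_0=p,\qquad h_1=\sum_iu_j(t,z_i)p_i,\qquad h_2=\sum_{i\ne m}U(z_i,z_m)p_{im},\\
F_r=\int_0^{\theta_0e^{\lambda(t-j)}}\theta^{k+r-1}h_r(\theta)\,d\theta,\qquad
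\Psi_j(t,\z)=F_0+\frac{F_1+F_2}{n-1}.
\end{gather*}
Unmarked integrals below are over the same range of $\theta$. We always have $|\Psi_j|\le Cn$. A change of variable gives
\[
e^{-k\lambda(t-j)}F_r=\int_0^{\theta_0}\theta^{k+r-1}e^{r\lambda(t-j)}h_r(\theta e^{\lambda(t-j)})\,d\theta .
\]
Evaluated along $\Z_t$, the integrand is a sum of products of independent martingales built from \eqref{eq:marts}. By \eqref{eq:OS}, \emph{the conditional mean of $e^{-k\lambda t}\Psi_j(t,\Z_t)$ is exactly preserved between deaths.}

In the rest of this step and in Step 3, assume that $s:=\sum_i\vphi_i\ge a_1n/2$. Then $p$, with up to three factors omitted, is at most $Ce^{-c\theta n}$. So the boundary terms in the integrations by parts below are $O(e^{-cn})$. We also use $\int\theta^me^{-c\theta n}d\theta=O(n^{-m-1})$, which shows that $F_1,F_2=O(n^{-k})$. Since $e^{-\theta s}(1-C\theta^2n)\le p\le e^{-\theta s}$ and $(k-1)!=1$, both $F_0$ and $\Psi_j$ satisfy
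\begin{equation}\label{eq:size}
F_0,\ \Psi_j(t,\z)=s^{-k}\big(1+O(1/n)\big).
\end{equation}

At $t=j+1$ we have $u_{j+1}-u_j=\lambda\vphi\int_j^{j+1}\beta_s\,ds$ on $\Lambda$. Moreover $\int\theta^k(-p')\,d\theta=kF_0+O(e^{-cn})$, and changing the upper limit of integration costs $O(e^{-cn})$. Hence, if all $z_i$ lie in $\Lambda$,
\begin{equation}\label{eq:reset}
\Psi_{j+1}(j+1,\z)=\Psi_j(j+1,\z)\exp\Big(\frac{k\lambda}n\int_j^{j+1}\beta_s\,ds+O(n^{-2})\Big).
\end{equation}

\emph{Step 3: a rebirth.} Let $\z$ consist of the $n-k-1$ free survivors at a death time $t$. For a symmetric function $f$ of the free particles, $\rho_k$ times its conditional mean after the rebirth is
\[
\cR f=\frac1{n-1}\Big(\sum_if(\z,z_i)+2\sum_lf(\z,b^l_t)\Big).
\]
We claim that
\begin{equation}\label{eq:rebirth}
\cR\Psi_j=\Psi_j(t,(\z,\partial))+O(n^{-k-3}).
\end{equation}
Below, functions without arguments are evaluated at $\z$. The values of $u_j$ and $U$ at $\partial$ give
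\begin{equation}\label{eq:Delta}
\Psi_j(t,(\z,\partial))=\Psi_j+\frac{\Gamma}{n-1},\qquad
\Gamma:=\int\Big(\beta_t\theta^kp+\theta^{k+1}\sum_ig(z_i)p_i\Big)d\theta .
\end{equation}

First consider $F_0$. Since $p=(1-\theta\vphi_i)p_i$ and $\vphi^2=g+\kappa\vphi$,
\[
p\sum_i\vphi_i=-p'-\theta\sum_ig(z_i)p_i+\kappa\theta p'.
\]
We have $h_0(\z,x)=(1-\theta\vphi(x))p$, and the weights in $(n-1)\cR$ add up to $n+k-1$. Therefore
\[
(n-1)(\cR h_0-h_0)=kp+\theta p'+\theta^2\sum_ig(z_i)p_i-\kappa\theta^2p'-2\theta p\sum_l\vphi(b^l_t).
\]
Multiply by $\theta^{k-1}$ and integrate. The first two terms give the total derivative $(\theta^kp)'$. The fourth gives $(k+1)\kappa\int\theta^kp\,d\theta+O(e^{-cn})$. By the definition of $\beta_t$,
\begin{equation}\label{eq:F0}
(n-1)(\cR F_0-F_0)=\Gamma+O(e^{-cn}).
\end{equation}

Next let $r\in\{1,2\}$. Then $h_r(\z,x)=(1-\theta\vphi(x))h_r+h_r^x$, where
\[
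h_1^x=u_j(t,x)p,\qquad h_2^x=\sum_i\big(U(z_i,x)+U(x,z_i)\big)p_i .
\]
Put $\mathcal E=n^{r-1}(1+\theta n)^2e^{-c\theta n}$. Omitting one factor from a product changes it by a relative amount $O(\theta)$. In a sum over $q$ indices, only $O(n^{q-1})$ terms have a repeated index. These two facts give
\[
\sum_mh_r^{z_m}=rh_r+O(\mathcal E),\qquad -\theta h_r\sum_m\vphi_m=\theta h_r'+O(\mathcal E).
\]
Also $h_r(\z,b^l_t)=h_r+O(\mathcal E)$. Hence
\[
(n-1)(\cR h_r-h_r)=(k+r)h_r+\theta h_r'+O(\mathcal E).
\]
After multiplication by $\theta^{k+r-1}$, the main terms form the total derivative $(\theta^{k+r}h_r)'$. So
\begin{equation}\label{eq:Fr}
(n-1)(\cR F_r-F_r)=O(n^{-k-1}).
\end{equation}
Now \eqref{eq:Delta}, \eqref{eq:F0} and \eqref{eq:Fr} imply \eqref{eq:rebirth}.

\emph{Step 4: conclusion.} Run the system on $[0,1]$, but stop it just before the rebirth at the first death that violates (R1) or (R2). Consider $e^{-k\lambda t}\Psi_0(t,\Z_t)$, multiplied by $\rho_k$ raised to the number of rebirths performed. There are at most $a_2n$ rebirths, so this last factor is bounded.

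The conditional mean of the product is preserved between deaths. By (R2) and \eqref{eq:rebirth}, it changes by $O(n^{-k-3})$ at each rebirth. So its expected final value is $\Psi_0(0,\Z_0)+O(n^{-k-2})$. On $R_1$ the system runs until time 1, and by Lemma \ref{lem:stable} the event $R_1^c$ contributes $O(ne^{-cn})$. Together with \eqref{eq:size} and \eqref{eq:reset}, this gives
\[
\E^b\big[\rho_k^{N_1}\Psi_1(1,\Z_1);R_1\big]=\Psi_0(0,\Z_0)\exp\Big(k\lambda+\frac{k\lambda}n\int_0^1\beta_s\,ds+O(n^{-2})\Big).
\]
The same estimate holds on each interval $[j,j+1]$, from every good configuration. By \eqref{eq:size}, $\Psi_j$ is positive on good configurations, so we can iterate with the Markov property. Finally, \eqref{eq:size} replaces $\Psi_0(0,\Z_0)$ by $S_0^{-k}$ and $\Psi_T(T,\Z_T)$ by $S_T^{-k}$, at the cost of a factor $1+O(1/n)$.
\end{proof}

\section{A counterexample}\label{sec:counter}

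The existence of the conditioned process is not enough for the spine to converge to it. Long survival of one particle may rely on events that are too rare to occur in a population of size $n$. The example below is reducible; we do not know whether there is an irreducible one.

Let $\Lambda=\{*\}\cup([0,\infty)\times\{+,-\})$ and $\eta=1/48$. A particle at $*$ stays there and is killed at rate $1+\eta$. A particle at $(x,+)$ moves to the right at unit speed, and its sign changes to $-$ at rate 2. A particle at $(x,-)$ moves to the left at unit speed until it reaches $(0,-)$, where it stays and is killed at rate 4. Assumption (H1) holds. The killing rate is bounded, so $\tau_\infty=\infty$. Start $\lfloor n/2\rfloor$ particles at $*$ and the others at $o=(0,+)$, and let $\mu=(\delta_*+\delta_o)/2$.

\begin{theorem}
As $T\to\infty$, the laws $\P_\mu(\,\cdot\mid\tau>T)$ and $\P_{\mu_n}(\,\cdot\mid\tau>T)$ converge, in total variation on every bounded interval, to the point mass at the path $t\mapsto(t,+)$. However, $\P(J^n_t=*\text{ for all }t)\to1$ as $n\to\infty$.
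\end{theorem}

\begin{proof}
Starting from $o$, we have $\tau=2\xi+\xi'$, where the turning time $\xi$ and the time $\xi'$ are independent exponentials with rates 2 and 4. Thus
\begin{equation}\label{eq:tails}
e^{-t}\le\P_o(\tau>t)\le Ce^{-t},\qquad \P_o(\xi\le s,\tau>t)\le e^{-4(t-2s)}\quad(t\ge2s).
\end{equation}
Since $\P_*(\tau>t)=e^{-(1+\eta)t}$, the first assertion follows.

Let $s=2\log n$ and $W_t=(1-1/n)^{N_t}=\rho_1^{-N_t}$. By Lemma \ref{lem:frozen} with $k=1$,
\begin{equation}\label{eq:unb}
\E\Big[W_t\sum_jf(H^j_t)\Big]=n\,\E_{\mu_n}[f(B);\tau>t],\qquad f\ge0 .
\end{equation}
In particular, $\E W_t\le Ce^{-t}$. Apply Markov's inequality at integer times and use the monotonicity of $W$. With probability tending to 1, we get $W_t\le n^{1/8}e^{-t}$ for all $t\le3s$, and hence
\begin{equation}\label{eq:Wup}
e^{(1+\eta)t}W_t\le n^{1/4}\qquad\text{for all }t\le3s .
\end{equation}

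Let $K_t$ be the number of particles at $*$. Then $M_t=e^{(1+\eta)t}W_tK_t/n$ is a martingale, because each rebirth preserves the conditional mean of $WK$. It has finite variation and jumps only at deaths. Until \eqref{eq:Wup} fails, its jumps are at most $2n^{-3/4}$ in size. The expected number of deaths in $[0,3s]$ is at most $12ns$. So the expected quadratic variation of $M$ on $[0,3s]$, stopped when \eqref{eq:Wup} fails, is $O(n^{-1/2}\log n)$. Since $M_0\to1/2$, Doob's inequality shows that $M_t\ge1/4$ on $[0,3s]$ with probability tending to 1. As $K_t\le n$, the event
\[
E=\{W_t\ge\tfrac14e^{-(1+\eta)t}\text{ for all }t\le3s\}
\]
has probability tending to 1.

By \eqref{eq:unb}, the expected number, on $E$, of particles with sign $+$ at time $s$ is at most
\[
4ne^{(1+\eta)s}e^{-2s}=4n^{-1+2\eta}.
\]
By \eqref{eq:unb} and \eqref{eq:tails}, the expected number, on $E$, of particles at time $3s$ whose ancestor at time $s$ had sign $-$ is at most
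\[
4ne^{3(1+\eta)s}e^{-4s}=4n^{-1+6\eta}.
\]
Both bounds tend to 0. Hence, with probability tending to 1, all particles alive at time $3s$ descend from particles that started at $*$. On this event the spine stays at $*$ forever.
\end{proof}

\end{document}
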